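\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\SA}{\mathcal A}
\newcommand{\SB}{\mathcal B}
\newcommand{\SD}{\mathcal D}
\newcommand{\SF}{\mathcal F}
\newcommand{\SM}{\mathcal M}
\newcommand{\SN}{\mathcal N}
\newcommand{\SW}{\mathcal W}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{note}{Note}

\title{The Rate of Convergence of Branching Particle Systems\\ to Super-Brownian Motion}
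\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact order of the error in Watanabe's limit theorem is determined. For critical branching Brownian motion in $\RR^d$ with particles of mass $1/N$, the Wasserstein distance to super-Brownian motion at a fixed time, taken over the bounded Lipschitz metric, is of order $N^{-3/4}$ for $d=1$, $\sqrt{\log\log N/(N\log N)}$ for $d=2$ and $N^{-1/2}$ for $d\ge3$. For symmetric branching random walks on the lattice the order is $N^{-1/2}$ in every dimension. The offspring law only needs a moment of order $11/4$, and for Brownian particles on the line this exponent cannot be lowered. The upper bounds rest on multiscale estimates for the derivatives of the superprocess semigroup on Lipschitz functionals.
\end{abstract}

% ============================================================
\section{INTRODUCTION}
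% ============================================================

\subsection{Branching particle systems and their limit}

We study the speed at which the random measures
\[
  Z_t=Z_t^N=\frac1N\sum_{i\text{ alive at time }t}\delta_{x_i(t)}
\]
converge in law as $N\to\infty$. Here the particles $x_i$ follow independent Brownian motions in $\RR^d$, and each of them is replaced at rate $N$ by a random number of children with mean $1$ and variance $2\gamma$. By the theorem of Watanabe \cite{Wat} (see \cite{Per} for a modern account) the limit is super-Brownian motion $X$, the measure-valued diffusion given by
\begin{equation}\label{e:sbm}
  E_\mu\bigl[e^{-X_t(\phi)}\bigr]=e^{-\mu(v_t)},\qquad
  \partial_tv=\tfrac12\Delta v-\gamma v^2,\quad v_0=\phi\ge0 .
\end{equation}
This theorem justifies the use of $X$ as a model for large finite populations, and conversely the use of particles to simulate $X$. In both cases one would like to know how close $Z_t$ and $X_t$ can be made on a common probability space. To our knowledge the order of this error was not known in any dimension.

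There are two natural guesses. One is the Monte Carlo rate $N^{-1/2}$. The other, for $d\ge3$, is the rate $N^{-1/d}$ at which $N$ points approximate a density (cf.\ \cite{FG}). We shall see that the rate is $N^{-1/2}$ for all $d\ge3$, with no logarithmic correction, and that it is strictly faster for $d\le2$.

\subsection{Comparison with earlier work}

For the total mass of a branching process, Pek\"oz and R\"ollin \cite{PR} proved a Wasserstein bound of order $\log n/n$ in Yaglom's theorem, and \cite{CJP} treats varying environments. In population genetics, Stein's method has given bounds for smooth test functions, see Kasprzak \cite{Kas} for the two-type Moran model and Gan and Ross \cite{GR} for stationary laws with infinitely many types. Fontbona and Mu\~noz-Hern\'andez \cite{FM} obtained rates for spatial branching systems in the regime where the limit is deterministic.

For binary branching, $Z$ and $X$ are coupled by the Poisson representation of Kurtz and Rodrigues \cite{KR}, a relative of the lookdown construction \cite{DK}. There $NZ_t$ is a Poisson sample with intensity $NX_t$. In such a coupling the total masses already differ by order $N^{-1/2}$, so it cannot attain the optimal rate for $d\le2$.

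Our proof uses several known techniques. Derivatives of a branching semigroup are written in terms of the canonical measure and then bounded by summation by parts against Poisson weights. This is how Dawson and Perkins \cite{DP06} and Kliem \cite[Section 2]{Kli} estimate semigroups built from finitely many Feller diffusions, and Lemma \ref{l:parts} is a measure-valued form of their estimate. Dyadic cubes and the heat flow are standard tools for transport distances (\cite{FG}, \cite{AST}). Lemma \ref{l:cover} is a variant of known hitting estimates (\cite{DIP}, \cite{BCG}, \cite{LZ}), and its planar supersolution is modelled on that of Lalley and Zheng \cite{LZ}. The planar lower bound relies on the matching theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

The main new estimate is Proposition \ref{p:branch}. In its proof the offspring of a particle are spread over larger and larger parts of the present population. At each scale one derivative gains from the Lipschitz property and the others gain from the Poisson weights.

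\subsection{The model}

Let $\SM$ be the space of finite measures on $\RR^d$, write $|\mu|$ for the total mass of $\mu\in\SM$, and let $\SM_N\subset\SM$ consist of the finite sums $N^{-1}\sum_i\delta_{x_i}$. Children are born at the position of their parent. Their number is a copy of a random variable $\xi$ with values in $\{0,1,2,\dots\}$, and the following is assumed throughout.

\begin{hyp}\label{h:off}
$E\xi=1$, $\Var\xi=2\gamma>0$ and $E\xi^{11/4}<\infty$.
\end{hyp}

We also consider the branching random walk $\tilde Z$. It branches as $Z$ does, but its particles jump by $y/\sqrt N$ at rate $Nq(y)$, $y\in\ZZ^d$.

\begin{hyp}\label{h:rw}
$q$ is a finite symmetric measure on $\ZZ^d$ with $\sum_yq(y)y_iy_j=1_{\{i=j\}}$ and $\sum_yq(y)|y|^4<\infty$.
\end{hyp}

\begin{defi}
For a finite signed measure $\eta$ put
\[
  \|\eta\|=\sup\bigl\{\eta(f):\ |f|\le1,\ |f(x)-f(y)|\le|x-y|\text{ for all }x,y\bigr\}.
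\]
For random elements $Y,Y'$ of $\SM$ put $\SW(Y,Y')=\inf E\|Y-Y'\|$, the infimum being over all couplings of their laws.
\end{defi}

The norm $\|\cdot\|$ metrizes weak convergence and makes $\SM$ complete and separable.

\subsection{Statement of the main results}

For $N\ge16$ set
\[
  \eps_N=\begin{cases}
    N^{-3/4},& d=1,\\[2pt]
    \sqrt{\dfrac{\log\log N}{N\log N}},& d=2,\\[8pt]
    N^{-1/2},& d\ge3.
  \end{cases}
\]

\begin{thm}\label{t:main}
Assume Hypothesis \ref{h:off} and let $t>0$, $0\ne\mu\in\SM$. Let $X_0=\mu$ and let $NZ_0$ be a Poisson process with intensity $N\mu$. There are $0<c\le C<\infty$ such that for all large $N$,
\[
  c\,\eps_N\le\SW(Z_t,X_t)\le C\,\eps_N .
\]
\end{thm}

\begin{thm}\label{t:rw}
In the setting of Theorem \ref{t:main} assume also Hypothesis \ref{h:rw}, and obtain $\tilde Z_0$ from $Z_0$ by moving each particle to a nearest point of $N^{-1/2}\ZZ^d$. For every $d\ge1$ there are $0<c\le C<\infty$ such that for all large $N$,
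\[
  c\,N^{-1/2}\le\SW(\tilde Z_t,X_t)\le C\,N^{-1/2}.
\]
\end{thm}

Both theorems extend to finitely many times (Remark \ref{r:fdd}). The exponent $11/4$ cannot be lowered in Theorem \ref{t:main} when $d=1$ (Remark \ref{r:moment}). Couplings of entire paths are not considered here.

\subsection{Outline of the proof}\label{s:outline}

{\it Step 1: Passage to Lipschitz functionals.} Let $\Lip$ be the set of bounded $F:\SM\to\RR$ with $|F(\mu)-F(\nu)|\le\|\mu-\nu\|$. By Kantorovich duality,
\begin{equation}\label{e:dual}
  \SW(Y,Y')=\sup_{F\in\Lip}|EF(Y)-EF(Y')| .
\end{equation}
With $P_sF(\mu)=E_\mu F(X_s)$, we interpolate between the two expectations by $s\mapsto E\,P_sF(Z_{t-s})$, in the manner of Lindeberg and Trotter.

\medskip
{\it Step 2: The difference of the generators.} Let $D_\nu$ be the derivative in the direction of the measure $\nu$, and $D_x=D_{\delta_x}$. The generator of $X$ is
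\[
  \SA V(\mu)=\int\Bigl(\tfrac12\Delta_xD_xV(\mu)+\gamma D_x^2V(\mu)\Bigr)\mu(dx).
\]
On $\SM_N$ the generator of $Z$ is $\SA+\SB_1+\SB_2$ and that of $\tilde Z$ is $\SA+\SB_1+\SB_3$. With $h=(\xi-1)/N$, the branching error is
\[
  \SB_1V(\mu)=\int R_{\delta_x}V(\mu)\,\mu(dx),\qquad
  R_\nu V(\mu)=N^2E\bigl[V(\mu+h\nu)-V(\mu)\bigr]-\gamma D_\nu^2V(\mu).
\]
With $\eta_{x,y}=\delta_{x+y/\sqrt N}-\delta_x$, the errors due to the motion are
\begin{align*}
  \SB_2V(\mu)&=\frac1{2N}\int\nabla_x\cdot\nabla_yD_xD_yV(\mu)\big|_{y=x}\,\mu(dx),\\
  \SB_3V(\mu)&=\int\Bigl(N^2\sum_yq(y)\bigl[V(\mu+\eta_{x,y}/N)-V(\mu)\bigr]-\tfrac12\Delta_xD_xV(\mu)\Bigr)\mu(dx).
\end{align*}

{\it Step 3: The key estimates.} We bound $\SB_1P_sF(\mu)$ and $\SB_2P_sF(\mu)$ by the number of small cubes charged by $\mu$. The dimension enters through this number. The bound on $\SB_2$ is used only for $s\ge1/N$. The last time interval, of length $1/N$, is treated separately and produces the factor $\sqrt{\log\log N}$ in the plane.

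\medskip
{\it Step 4: Lower bounds.} For $d\ge3$, no measure with $O(N)$ atoms is much closer to $X_t$ than $N^{-1/2}$. For $d\le2$ we construct a Lipschitz functional that measures roughness at scale $N^{-1/2}$ and is larger on average for $Z_t$ than for $X_t$.

\subsection{Covering numbers and conventions}

\begin{nota}
Let $\SD_r$ be the partition of $\RR^d$ into the cubes $r(k+[0,1)^d)$, $k\in\ZZ^d$, and let $\SN_r(\mu)$ be the number of $B\in\SD_r$ with $\mu(B)>0$. Set
\[
  n(r)=\begin{cases}
    1+r^{-1},& d=1,\\
    1+r^{-2}/\log(e+1/r),& d=2,\\
    1+r^{-2},& d\ge3,
  \end{cases}
  \qquad
  \rho_N=\begin{cases}
    N^{-3/4},& d=1,\\
    (N\log N)^{-1/2},& d=2,\\
    N^{-1/2},& d\ge3.
  \end{cases}
\]
\end{nota}

Thus $N^{-1}n(N^{-1/2})^{1/2}$ is of order $\rho_N$, and $\eps_N=\rho_N$ unless $d=2$.

We write $p_u$ for the Brownian transition density and $S_u$ for convolution with $p_u$, acting on functions or measures. Clearly $\|S_u\eta\|\le\|\eta\|$ for signed $\eta$, and $\|S_u\mu-\mu\|\le\sqrt{d\,u}\,|\mu|$ for $\mu\in\SM$. From a deterministic initial state $\mu$, both $X_u$ and $Z_u$ have mean $S_u\mu$, and the standard second moment formulas read
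\begin{equation}\label{e:var}
\begin{aligned}
  \Var X_u(g)&=2\gamma\int_0^u\mu\bigl(S_{u-v}(S_vg)^2\bigr)\,dv,\\
  \Var Z_u(g)&=\Var X_u(g)+N^{-1}\mu\bigl(S_u(g^2)-(S_ug)^2\bigr).
\end{aligned}
\end{equation}
For the Poisson initial state the last term is replaced by $N^{-1}\mu(S_u(g^2))$.

\begin{conv}
The time $t>0$ is fixed and $N\ge16\vee(2/t)$. Constants $c,C$ may change from line to line and may depend on $d$, $t$, $q$ and the law of $\xi$. In Theorems \ref{t:main} and \ref{t:rw} and in Section \ref{s:lower} they may also depend on $|\mu|$. They never depend on $N$ or $F$.
\end{conv}

\subsection{Outline of the paper}

Section \ref{s:semi} deals with $P_s$. Its derivatives in the initial measure are treated in Subsection \ref{s:rep}, its spatial smoothing in Subsection \ref{s:gauss}, and the operators $\SB_i$ in Subsection \ref{s:errors}. In Section \ref{s:upper} these bounds are combined with estimates on $\SN_r$ to give the upper bounds in both theorems. The lower bounds are proved in Section \ref{s:lower}.

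% ============================================================
\section{PROPERTIES OF THE SEMIGROUP}\label{s:semi}
% ============================================================

\subsection{Representation of the semigroup and its derivatives}\label{s:rep}

Fix $s>0$ and let $\omega^y$ denote the translate of $\omega\in\SM$ by $y\in\RR^d$. We recall the cluster representation \cite[Section II.7]{Per}. There are measures $\NN_x$ on $\SM\setminus\{0\}$, the canonical measures at time $s$, such that
\[
  v_s(x)=\int(1-e^{-\omega(\phi)})\,\NN_x(d\omega),\qquad
  \NN_x(\SM)=\frac1{\gamma s},\qquad \int|\omega|\,\NN_x(d\omega)=1,
\]
and $\NN_x$ is the image of $\NN_0$ under $\omega\mapsto\omega^x$. If $X_0=\mu$, then $X_s$ is distributed as the sum of the points of a Poisson process with intensity $\int\NN_x\,\mu(dx)$. We call a random measure with law $\gamma s\,\NN_x$ a \emph{cluster of age $s$ rooted at $x$}.

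For a finite signed measure $\nu$ and bounded Borel $H:\SM\to\RR$ define
\[
  \Lambda_\nu H(\mu)=\iint\bigl[H(\mu+\omega)-H(\mu)\bigr]\,\NN_x(d\omega)\,\nu(dx),\qquad\Lambda_x=\Lambda_{\delta_x}.
\]
These operators are bounded in the supremum norm, commute, and are linear in $\nu$. For $\mu\in\SM$ the operator $e^{\Lambda_\mu}$ adds a compound Poisson measure to the argument. It is therefore Markov, and $P_sH(\mu)=(e^{\Lambda_\mu}H)(0)$. Hence $P_sH$ is smooth along all segments in $\SM$, with
\begin{equation}\label{e:deriv}
  D_{\nu_1}\cdots D_{\nu_k}P_sH=P_s\Lambda_{\nu_1}\cdots\Lambda_{\nu_k}H .
\end{equation}

\begin{nota}
A bar indicates that the spatial motion is switched off. Thus the particles of $\bar Z$ branch but do not move, $\bar X$ is given by (\ref{e:sbm}) without the Laplacian, and $\bar P_s$ is its semigroup. A cluster of $\bar X$ is $\delta_x$ times an exponential variable of mean $\gamma s$, so everything in this subsection applies to $\bar P_s$ as well.
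\end{nota}

\begin{lem}\label{l:lip}
If $F\in\Lip$, then $\|\Lambda_\eta F\|_\infty\le\|\eta\|$ for all signed $\eta$, and $P_sF\in\Lip$.
\end{lem}

\begin{proof}
We have $|\Lambda_xF|\le\int|\omega|\,\NN_x(d\omega)=1$ and
\[
  |\Lambda_xF-\Lambda_yF|\le\int\|\omega^x-\omega^y\|\,\NN_0(d\omega)\le|x-y| .
\]
This gives the first claim. The second follows on integrating (\ref{e:deriv}) along a segment.
\end{proof}

\begin{lem}\label{l:parts}
Let $\mu,\nu\in\SM$ and $m\ge0$ satisfy $|\nu|\le1$ and $\mu\ge m\nu$. Then for $F\in\Lip$, signed $\eta$ and $k=0,1,2$,
\[
  |D_\nu^kD_\eta P_sF(\mu)|\le C\|\eta\|\,\bigl(s(s+m)\bigr)^{-k/2}.
\]
\end{lem}

\begin{proof}
Suppose first that $|\nu|=1$. Let $T=I+\gamma s\Lambda_\nu$ be the Markov operator that adds one cluster, let $w=m/(\gamma s)$ and $\pi_j(w)=e^{-w}w^j/j!$, with $\pi_{-1}=0$. Then $e^{m\Lambda_\nu}=\sum_j\pi_j(w)T^j$, and summation by parts gives
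\[
  \Lambda_\nu e^{m\Lambda_\nu}=\frac1{\gamma s}\sum_{j\ge0}\bigl(\pi_{j-1}(w)-\pi_j(w)\bigr)T^j .
\]
For $w>0$ we have $\pi_{j-1}-\pi_j=\pi_j\cdot(j-w)/w$. So the absolute values of the coefficients in the sum add up to at most $2\wedge w^{-1/2}$, and
\begin{equation}\label{e:op}
  \|\Lambda_\nu e^{m\Lambda_\nu}\|_{\rm op}\le C\bigl(s(s+m)\bigr)^{-1/2}.
\end{equation}
Since $|\nu|^2(s+m)\le s+m|\nu|$, the bound (\ref{e:op}) extends to $|\nu|\le1$ by normalizing $\nu$. For $k=1,2$ write
\[
  e^{\Lambda_\mu}\Lambda_\nu^k\Lambda_\eta F=e^{\Lambda_{\mu-m\nu}}\bigl(\Lambda_\nu e^{(m/k)\Lambda_\nu}\bigr)^k\Lambda_\eta F
\]
and use (\ref{e:deriv}), (\ref{e:op}) and Lemma \ref{l:lip}. The case $k=0$ is Lemma \ref{l:lip}.
\end{proof}

\subsection{A Gaussian decomposition of clusters}\label{s:gauss}

In this subsection the motion is Brownian.

\begin{lem}\label{l:gauss}
There is a random pair $(K,\Xi)$ in $\{1,2,\dots\}\times\SM$, with $P(K=k)=2^{-k}$ and $E[\,|\Xi|\mid K]=K\gamma s/2$, which has the following property. If $G$ is an independent standard normal vector, then the translate of $\Xi$ by $x+\sqrt{s/(2K)}\,G$ is a cluster of age $s$ rooted at $x$.
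\end{lem}

\begin{proof}
The Laplace functional of a cluster of age $r$ is $w_r=1-\gamma rv_r$, and by (\ref{e:sbm})
\[
  \partial_rw=\tfrac12\Delta w+r^{-1}(w^2-w).
\]
This is the equation for the generating functional of a binary branching Brownian motion, and so we obtain the following familiar description (cf.\ \cite{DP91}). Start one particle at $x$, let each particle split in two at rate $1/(s-u)$ at time $u\le s/2$, and attach independent clusters of age $s/2$ to the $K$ particles alive at time $s/2$. The result is a cluster of age $s$. The integrated splitting rate is $\log2$, so $P(K=k)=2^{-k}$.

Condition on the tree. Each coordinate of the $K$ final positions is then a Gaussian vector with covariance matrix $\Sigma$, where for $a\in\RR^K$
\[
  a^{T}\Sigma a=\int_0^{s/2}\sum_{A\in\mathcal P_u}\Bigl(\sum_{i\in A}a_i\Bigr)^2du\ \ge\ \frac s{2K}\Bigl(\sum_{i\le K}a_i\Bigr)^2 .
\]
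Here $\mathcal P_u$ partitions the final particles according to their ancestor at time $u$, and we used Cauchy--Schwarz. Therefore the positions can be written as $x+\sqrt{s/(2K)}\,G+y_i$, where $(y_i)$ is centered Gaussian given the tree, and $G$ is independent of the tree and of $(y_i)$. Take for $\Xi$ the sum of the clusters attached at the points $y_i$.
\end{proof}

If $Q$ is the law of $(K,\Xi)$, the lemma says that
\begin{equation}\label{e:lambda}
  \Lambda_xH(\mu)=\frac1{\gamma s}\iint\bigl[H(\mu+\omega^y)-H(\mu)\bigr]\,p_{s/2k}(y-x)\,dy\,Q(dk,d\omega).
\end{equation}
So $x\mapsto\Lambda_x$ is smooth in operator norm. For multi-indices with $1\le|\alpha|\le4$ and $F\in\Lip$,
\begin{equation}\label{e:smooth}
  \|\partial^\alpha\Lambda_x\|_{\rm op}\le Cs^{-1-|\alpha|/2},\qquad
  \|\partial^\alpha\Lambda_xF\|_\infty\le Cs^{(1-|\alpha|)/2}.
\end{equation}
For the first bound all derivatives are put on the Gaussian kernel. For the second, one of them is put on the $|\omega|$-Lipschitz function $y\mapsto F(\mu+\omega^y)$.

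The first bound improves when there is much mass near $x$.

\begin{lem}\label{l:score}
Suppose that $\mu$ gives mass at least $m>0$ to the closed ball of radius $\sqrt s/4$ about $x$. Then for bounded Borel $H$ and $i\le d$,
\[
  |P_s(\partial_i\Lambda_x)H(\mu)|\le\frac{C\|H\|_\infty}{s\sqrt m}.
\]
\end{lem}

\begin{proof}
Choose a probability $\nu$ on the ball with $\mu\ge m\nu$. By Lemma \ref{l:gauss} we may write $X_s=X_s'+\int\omega^y\,\Pi(dy,dk,d\omega)$. Here $X'$ starts at $\mu-m\nu$, and $\Pi$ is an independent Poisson process with intensity
\[
  \lambda=\frac m{\gamma s}\,S_{s/2k}\nu(y)\,dy\,Q(dk,d\omega).
\]
Let $\chi(y,k)=\partial_{x_i}p_{s/2k}(y-x)/S_{s/2k}\nu(y)$. By (\ref{e:lambda}) and the Mecke formula \cite[Theorem 4.1]{LP},
\[
  P_s(\partial_i\Lambda_x)H(\mu)=\frac1m\int\chi\,E\bigl[H(X_s+\omega^y)-H(X_s)\bigr]d\lambda
  =\frac1mE\bigl[H(X_s)\bigl(\Pi(\chi)-\lambda(\chi)\bigr)\bigr].
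\]
In absolute value this is at most $m^{-1}\|H\|_\infty\lambda(\chi^2)^{1/2}$. With $J=2k/s$ and $|x-z|\le\sqrt s/4$, completing the square gives
\[
  \int\frac{(\partial_{x_i}p_{1/J}(y-x))^2}{p_{1/J}(y-z)}\,dy
  =J\bigl(1+J(x_i-z_i)^2\bigr)e^{J|x-z|^2}\le\frac{2k}s(1+k)e^{k/8}.
\]
By Jensen's inequality the same bound holds with $S_{1/J}\nu(y)$ in the denominator. As $e^{1/8}<2$, summing over $k$ yields $\lambda(\chi^2)\le Cm/s^2$.
\end{proof}

\subsection{Bounds on the error operators applied to $P_sF$}\label{s:errors}

\begin{pro}\label{p:branch}
For $F\in\Lip$, $\mu\in\SM_N$ and $s>0$,
\[
  |\SB_1P_sF(\mu)|\le CN^{-3/4}s^{-7/8}\sum_{j\ge0}2^{-j}\sum_{B\in\SD_{2^{-j}}}\frac{\mu(B)}{(s+\mu(B))^{7/8}} .
\]
The same holds with $\bar P_s$ in place of $P_s$.
\end{pro}

\begin{proof}
Let $V=P_sF$ and fix an atom $x$ of $\mu$. For $j\ge0$ let $B_j\in\SD_{2^{-j}}$ contain $x$ and let $\nu_j=\mu(\cdot\cap B_j)/\mu(B_j)$. Put $\nu_{-1}=0$. Since $\nu_j=\delta_x$ for large $j$,
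\begin{equation}\label{e:tele}
  R_{\delta_x}V(\mu)=\sum_{j\ge0}\bigl(R_{\nu_j}V(\mu)-R_{\nu_{j-1}}V(\mu)\bigr).
\end{equation}
Fix $j$ and put $m=\mu(B_j)$ and $\eta=\nu_j-\nu_{j-1}$. Then $\|\eta\|\le C2^{-j}$, because for $j\ge1$ both measures are probabilities on $B_{j-1}$. For $\theta\in[0,1]$ the measure $\nu=\nu_{j-1}+\theta\eta$ satisfies $|\nu|\le1$ and $\mu\ge m\nu$, as this is true at both endpoints. Define
\[
  g(u)=D_\eta V(\mu+u\nu),\qquad u\ge-m .
\]
Note that $h\ge-1/N\ge-m$. Using $Eh=0$ and $N^2Eh^2=2\gamma$ we find
\begin{equation}\label{e:dtheta}
  \frac d{d\theta}R_\nu V(\mu)=N^2E[h\,g(h)]-2\gamma g'(0)=N^2E\bigl[h\bigl(g(h)-g(0)-hg'(0)\bigr)\bigr].
\end{equation}

Let $a=(s(s+m))^{-1/2}$. For $b\in[0,1)$ we have $\mu+bh\nu\ge(m+bh)\nu$ and $s+m+bh\ge(1-b)(s+m)$. Lemma \ref{l:parts} thus gives
\[
  |g'(bh)|\le C\|\eta\|\,a\,(1-b)^{-1/2},\qquad|g''(bh)|\le C\|\eta\|\,a^2(1-b)^{-1}.
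\]
Insert these bounds into the two formulas
\[
  g(h)-g(0)-hg'(0)=h\int_0^1\bigl(g'(bh)-g'(0)\bigr)db=h^2\int_0^1(1-b)g''(bh)\,db .
\]
The left side is then at most $C\|\eta\|\min\{a|h|,a^2h^2\}\le C\|\eta\|(a|h|)^{7/4}$ in absolute value. By (\ref{e:dtheta}) and Hypothesis \ref{h:off}, the $j$th term of (\ref{e:tele}) is bounded by
\[
  C2^{-j}a^{7/4}N^2E|h|^{11/4}\le C2^{-j}N^{-3/4}\bigl(s(s+\mu(B_j))\bigr)^{-7/8}.
\]
Sum over $j$ and integrate against $\mu(dx)$. Only Subsection \ref{s:rep} was used, so the proof covers $\bar P_s$.
\end{proof}

\begin{pro}\label{p:motion}
Let $F\in\Lip$, $\mu\in\SM_N$, $s>0$ and $r=\sqrt s/(4\sqrt d)$. Then
\begin{align*}
  \text{(a)}\quad&|\SB_2P_sF(\mu)|\le\frac C{Ns}\min\Bigl\{\bigl(|\mu|\,\SN_r(\mu)\bigr)^{1/2},\ |\mu|\,s^{-1/2}\Bigr\},\\
  \text{(b)}\quad&|\SB_3P_sF(\mu)|\le C|\mu|\min\bigl\{s^{-1/2},\ N^{-1}s^{-3/2}\bigr\}.
\end{align*}
\end{pro}

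\begin{proof}
(a) By (\ref{e:deriv}),
\[
  \SB_2P_sF(\mu)=\frac1{2N}\sum_{i\le d}\int P_s(\partial_i\Lambda_x)^2F(\mu)\,\mu(dx).
\]
The second bound is immediate from (\ref{e:smooth}). For the first, let $x\in B\in\SD_r$. The diameter of $B$ is $\sqrt s/4$, so Lemma \ref{l:score} applies with $m=\mu(B)$ and $H=\partial_i\Lambda_xF$, where $\|H\|_\infty\le1$. This gives the bound $C(Ns)^{-1}\sum_B\mu(B)^{1/2}$, and Cauchy--Schwarz completes the proof.

(b) Let $V=P_sF$ and $\eta=\eta_{x,y}$, so that $\|\eta\|\le|y|/\sqrt N$. Suppose $s\le1/N$. Then $N^2|V(\mu+\eta/N)-V(\mu)|\le\sqrt N|y|\le s^{-1/2}|y|$ by Lemma \ref{l:lip}, and $|\Delta_xD_xV|\le Cs^{-1/2}$ by (\ref{e:smooth}). Now suppose $s>1/N$. By (\ref{e:deriv}) and (\ref{e:smooth}),
\[
  \bigl|N^2[V(\mu+\eta/N)-V(\mu)]-ND_\eta V(\mu)\bigr|\le\|\Lambda_\eta\|_{\rm op}\|\Lambda_\eta F\|_\infty\le C|y|^2N^{-1}s^{-3/2}.
\]
Expand $x\mapsto D_xV(\mu)$ to fourth order. The odd terms cancel by Hypothesis \ref{h:rw}, and (\ref{e:smooth}) with $|\alpha|=4$ gives
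\[
  \Bigl|N\sum_yq(y)D_{\eta_{x,y}}V(\mu)-\tfrac12\Delta_xD_xV(\mu)\Bigr|\le CN^{-1}s^{-3/2}.\qedhere
\]
\end{proof}

% ============================================================
\section{PROOF OF THE UPPER BOUNDS}\label{s:upper}
% ============================================================

\subsection{The number of occupied cubes}

Let $\psi(z)=E[(1-z)^\xi-1+\xi z]$ for $z\in[0,1]$, and $\kappa=P(\xi\ge2)\in(0,\gamma]$. The expression inside the expectation is nondecreasing in $\xi$, vanishes for $\xi\le1$ and equals $z^2$ for $\xi=2$. Hence $\psi(z)\ge\kappa z^2$.

\begin{lem}\label{l:cover}
Let $Y=X$ start at $\mu\in\SM$, or let $Y=Z$ start at $\mu\in\SM_N$. Then $E\,\SN_r(Y_u)\le C|\mu|\,n(r)$ for all $r>0$ and $u\in[t/2,t]$.
\end{lem}

\begin{proof}
Fix $B\in\SD_r$ with center $x_B$. If $Y=Z$, let $U(u,x)$ be $N$ times the probability that a particle at $x$ has a descendant in $B$ at time $u$. Then $\partial_uU=\frac12\Delta U-N^2\psi(U/N)$ and $P(Z_u(B)>0)\le\mu(U(u,\cdot))$. If $Y=X$, let $U$ solve (\ref{e:sbm}) with $\phi=\lambda1_B$, so that $P(X_u(B)>0)\le\sup_\lambda\mu(U(u,\cdot))$. In both cases $U\ge0$ is bounded, vanishes off $B$ at time $0$, and satisfies
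\[
  \mathcal LU:=\partial_uU-\tfrac12\Delta U+\kappa U^2\le0 .
\]
We deduce from these properties alone that $\sum_BU(u,x)\le Cn(r)$.

First, $U\le1/(\kappa u)$ by comparison. Next let $y$ be a unit-speed affine coordinate such that $B\subset\{y\le0\}$. With $z=y^2/4u$ and $w=(\kappa u)^{-1}e^{-z}$ we have
\[
  \mathcal Lw=\frac wu\Bigl(-\frac34+\frac z2+e^{-z}\Bigr)\ge0 .
\]
On $\{y>0\}$ the function $(U-w)^+$ is thus a bounded subsolution of the heat equation with zero initial and boundary values, so it vanishes. As $B$ is convex,
\begin{equation}\label{e:hit}
  U(u,x)\le(\kappa u)^{-1}\exp\bigl(-\dist(x,B)^2/4u\bigr).
\end{equation}
Summing over $B$ gives $C(1+1/r)^d$. This settles the case $d=1$, and also the case $r^2\ge t/4$.

Let $r^2<t/4$. By (\ref{e:hit}), $U(r^2,x)\le Cr^{d-2}p_{4r^2}(x-x_B)$. For $d\ge3$ we drop the quadratic term and get $U(u,x)\le Cr^{d-2}p_{u+3r^2}(x-x_B)$. This suffices, because $\sum_Bp_b(x-x_B)\le Cr^{-d}$ for $b\ge r^2$.

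For $d=2$ define $b=b(u)$ and $L=L(u)$ for $u\ge r^2$ by
\[
  b'=1+2/L,\qquad b(r^2)=4r^2,\qquad L=2+\log(b/4r^2).
\]
Let $w=AL^{-1}p_b(x-x_B)$ and $z=|x-x_B|^2/2b$. Since $b'\le2$,
\[
  \mathcal Lw\ge\frac w{bL}\Bigl(2z-4+\frac{\kappa A}{2\pi}e^{-z}\Bigr).
\]
For a large constant $A$ this is nonnegative, and also $w\ge U$ at time $r^2$. Hence $U\le w$ from then on. For $u\ge t/2$ we have $b\ge t/2$, so $L\ge c\log(e+1/r)$. Summing over $B$ finishes the proof.
\end{proof}

\begin{lem}\label{l:coverrw}
If $\tilde Z_0=\mu\in\SM_N$, then $E\,\SN_r(\tilde Z_u)\le C|\mu|(1+r^{-2})$ for all $r>0$ and $u\in[t/2,t]$.
\end{lem}

\begin{proof}
As $\SN_r\le2^d\SN_{r'}$ for $r'\le r$, we may assume $r^2\le t/2$. Let $a_k=4^{-k}r^2$. Call a particle alive at time $u-a_k$ \emph{$k$-distinguished} if it has descendants at time $u$ and, in case $k\ge1$, its ancestral line was displaced by more than $r/k^2$ between the times $u-a_{k-1}$ and $u-a_k$. Almost surely each particle alive at time $u$ has a last distinguished ancestor, and it lies within distance $2r$ of the position at which that ancestor was distinguished. So $\SN_r(\tilde Z_u)$ is at most $C$ times the number of distinguished particles, summed over $k$.

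A particle has descendants a time $a$ later with probability at most $1\wedge(\kappa Na)^{-1}$, by the bound $U\le1/(\kappa u)$ applied to $B=\RR^d$. So the expected number for $k=0$ is at most $C|\mu|r^{-2}$. The fourth moment of the walk at time $a$ is at most $C(a^2+a/N)$. For $k\ge1$ the expected number is therefore at most
\[
  C|\mu|\,(N\wedge a_k^{-1})\,k^8r^{-4}(a_k^2+a_k/N)\le C|\mu|\,k^84^{-k}r^{-2},
\]
which is summable in $k$.
\end{proof}

\subsection{The interpolation formula}

\begin{lem}\label{l:interp}
For $F\in\Lip$, $\mu\in\SM_N$ and $0<a\le T$,
\begin{equation}\label{e:interp}
  E_\mu P_aF(Z_{T-a})-P_TF(\mu)=\int_a^TE_\mu\bigl[(\SB_1+\SB_2)P_sF(Z_{T-s})\bigr]ds .
\end{equation}
The same holds for $\tilde Z$ with $\SB_1+\SB_3$, and for $\bar Z$ and $\bar P$ with $\SB_1$ alone. In each case the first term converges, as $a\downarrow0$, to the expectation of $F$ at the time $T$ state of the particle system.
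\end{lem}

\begin{proof}
Take first $F(\mu)=e^{-\mu(\phi)}$ with $0\le\phi\in C_c^\infty$. Then $P_sF(\mu)=e^{-\mu(v_s)}$ is smooth in $s$ and in the particle positions, and $\partial_sP_sF=\SA P_sF$ by (\ref{e:sbm}). So (\ref{e:interp}) is Dynkin's formula. By (\ref{e:deriv}) and (\ref{e:lambda}), for $s\ge a$ each $\SB_iP_sF(\mu)$ is the integral of $F$ against a signed measure of total variation at most $C_{a,N}|\mu|$. Both sides of (\ref{e:interp}) are thus integrals of $F$ against finite signed measures on $\SM$. These measures have the same Laplace functional, so they are equal. The other two cases are identical.

For the last claim, $|P_aF(Z_{T-a})-P_aF(Z_T)|\le\|Z_{T-a}-Z_T\|\to0$ almost surely by Lemma \ref{l:lip}, and $P_aF\to F$ boundedly and pointwise.
\end{proof}

\begin{lem}\label{l:sum}
Let $(Y_s)_{0<s\le t}$ be a measurable $\SM_N$-valued process. Suppose that $E|Y_s|\le M$ for all $s$, and that $E\,\SN_r(Y_s)\le Mn(r)$ for $s\le t/2$ and $r\le1$. Then for $F\in\Lip$,
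\[
  \int_0^tE|\SB_1P_sF(Y_s)|\,ds\le CM\rho_N ,
\]
and likewise for $\bar P_s$. If $n(r)$ is replaced by $1+r^{-2}$, the bound becomes $CMN^{-1/2}$.
\end{lem}

\begin{proof}
By H\"older's inequality,
\[
  \sum_{B\in\SD_r}\frac{\mu(B)}{(s+\mu(B))^{7/8}}\le\min\bigl\{|\mu|\,s^{-7/8},\ |\mu|^{1/8}\SN_r(\mu)^{7/8}\bigr\}.
\]
Insert this in Proposition \ref{p:branch}. The first entry of the minimum shows that the times $s>t/2$ contribute at most $CMN^{-3/4}$. Put $n_j=n(2^{-j})\wedge N$ and note that $\SN_r(\mu)\le N|\mu|$ on $\SM_N$. The times $s\le t/2$ then contribute at most
\[
  CMN^{-3/4}\sum_{j\ge0}2^{-j}\int_0^\infty s^{-7/8}\bigl(s^{-1}\wedge n_j\bigr)^{7/8}ds\le CM\sum_{j\ge0}2^{-j}(n_j/N)^{3/4}.
\]
For $d=1$ the last sum is $O(N^{-3/4})$. For $d\ge2$ the terms with $2^{-j}\le\rho_N$ add up to at most $2\rho_N$. The remaining terms are bounded by $2^{-j}(n(2^{-j})/N)^{3/4}$, which eventually grows geometrically in $j$. Their sum is therefore at most $C\rho_N(n(\rho_N)/N)^{3/4}\le C\rho_N$. The last assertion is the computation for $d\ge3$.
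\end{proof}

\subsection{The last time interval}

Put $\tau=1/N$ and let $Y=Z$ or $Y=X$ start at $\mu=N^{-1}\sum_i\delta_{x_i}$. By the branching property $Y_\tau=\sum_iY^i$, where the $Y^i$ are independent and $Y^i$ descends from $N^{-1}\delta_{x_i}$. Then $\bar Y_\tau=\sum_i|Y^i|\delta_{x_i}$ has the law of the corresponding motionless process at time $\tau$.

\begin{lem}\label{l:last}
With this notation,
\[
  E\|Y_\tau-S_\tau\bar Y_\tau\|\le C\rho_N|\mu|+\frac{C\eps_N}{N\rho_N}\bigl(|\mu|\,\SN_{\sqrt\tau}(\mu)\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
The expected distance of each of $Y_\tau$ and $S_\tau\bar Y_\tau$ from $\bar Y_\tau$ is at most $\sqrt{d\tau}\,|\mu|$. This proves the lemma for $d\ge3$.

Let $d\le2$, $a=\rho_N^2\le\tau$ and $\eta=S_aY_\tau-S_\tau\bar Y_\tau$. Since $E\eta=S_{a+\tau}\mu-S_\tau\mu$,
\begin{equation}\label{e:center}
  E\|Y_\tau-S_\tau\bar Y_\tau\|\le2\sqrt{da}\,|\mu|+E\|\eta-E\eta\| .
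\end{equation}
For bounded Lipschitz $f$ we have $S_af(y)-S_\tau f(x)=\int\nabla f(z)\cdot\zeta(z;x,y)\,dz$, where
\[
  \zeta(z;x,y)=\frac12\int_a^\tau\nabla p_u(z-y)\,du+(y-x)\int_0^1p_\tau\bigl(z-x-\theta(y-x)\bigr)\,d\theta .
\]
Indeed, the first term accounts for $S_af(y)-S_\tau f(y)$ and the second for $S_\tau f(y)-S_\tau f(x)$. Thus $\eta(f)=\int\nabla f\cdot\sum_iH_i$, with the independent vector fields $H_i(z)=\int\zeta(z;x_i,y)\,Y^i(dy)$. It follows that
\begin{equation}\label{e:flux}
  E\|\eta-E\eta\|\le\int\Bigl(\sum_iE|H_i(z)|^2\Bigr)^{1/2}dz .
\end{equation}

We claim that, with $L=(\eps_N/\rho_N)^2$,
\begin{equation}\label{e:zeta}
  \int|\zeta(z;x,y)|^2p_\tau(y-x)\,dy\le CL\,\tau^{1-d}e^{-|z-x|^2/8\tau}.
\end{equation}
By scaling, replace $(\tau,a)$ with $(1,a')$, where $a'=a/\tau$. The first term of $\zeta$ is then bounded by $C(|z-y|+\sqrt{a'})^{1-d}e^{-|z-y|^2/4}$. Since $|z-y|^2+|y-x|^2\ge|z-x|^2/2$, its contribution to (\ref{e:zeta}) is at most
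\[
  Ce^{-|z-x|^2/8}\int\bigl(|w|+\sqrt{a'}\bigr)^{2-2d}e^{-|w|^2/4}\,dw .
\]
The integral is bounded for $d=1$. For $d=2$ it is at most $C\log(e/a')\le C\log\log N$. The second term of $\zeta$ contributes at most $Ce^{-|z-x|^2/8}$, because $|z-x-\theta(y-x)|^2+|y-x|^2\ge|z-x|^2/2$. This proves (\ref{e:zeta}).

By (\ref{e:var}) and Jensen's inequality, $E[Y^i(g)^2]\le(1+2\gamma)N^{-2}S_\tau(g^2)(x_i)$. Together with (\ref{e:zeta}) this yields
\[
  \sum_iE|H_i(z)|^2\le CLN^{-1}\tau^{1-d}\sum_{B\in\SD_{\sqrt\tau}}\mu(B)\,e^{-\dist(z,B)^2/8\tau}.
\]
Take square roots term by term and integrate in $z$. The right side of (\ref{e:flux}) is then at most $C\sqrt L\,N^{-1}\sum_B\mu(B)^{1/2}$. Cauchy--Schwarz and (\ref{e:center}) complete the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{pro}\label{p:upper}
For all $F\in\Lip$ and $\mu\in\SM_N$,
\[
  |E_\mu F(Z_t)-P_tF(\mu)|\le C|\mu|\,\eps_N,\qquad|E_\mu F(\tilde Z_t)-P_tF(\mu)|\le C|\mu|\,N^{-1/2}.
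\]
\end{pro}

\begin{proof}
For $\tilde Z$ apply Lemma \ref{l:interp} with $T=t$ and $a\downarrow0$. The $\SB_1$ term is bounded by Lemmas \ref{l:coverrw} and \ref{l:sum}. The $\SB_3$ term is bounded by integrating Proposition \ref{p:motion}(b).

For $Z$ write
\[
  E_\mu F(Z_t)-P_tF(\mu)=\bigl[E_\mu P_\tau F(Z_{t-\tau})-P_tF(\mu)\bigr]+E_\mu\bigl[F(Z_t)-P_\tau F(Z_{t-\tau})\bigr]\equiv E_1+E_2 .
\]
To bound $E_1$ use (\ref{e:interp}) with $a=\tau$. The $\SB_1$ term is at most $C|\mu|\rho_N$ by Lemmas \ref{l:cover} and \ref{l:sum}. By Proposition \ref{p:motion}(a), Cauchy--Schwarz and Lemma \ref{l:cover}, the $\SB_2$ term is at most
\[
  \frac{C|\mu|}N\Bigl(\int_\tau^{t/2}n(\sqrt s)^{1/2}\,\frac{ds}s+\int_{t/2}^ts^{-3/2}ds\Bigr)\le C|\mu|\,\rho_N .
\]

To bound $E_2$ condition on $Z_{t-\tau}=\nu$. With $F'=F\circ S_\tau\in\Lip$,
\[
  |E_\nu F(Z_\tau)-E_\nu F(X_\tau)|\le E_\nu\|Z_\tau-S_\tau\bar Z_\tau\|+E_\nu\|X_\tau-S_\tau\bar X_\tau\|+|E_\nu F'(\bar Z_\tau)-\bar P_\tau F'(\nu)| .
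\]
After averaging over $\nu$, the first two terms are at most $C|\mu|\eps_N$ by Lemmas \ref{l:last} and \ref{l:cover}. By Lemma \ref{l:interp} the third is at most $\int_0^\tau E_\nu|\SB_1\bar P_sF'(\bar Z_{\tau-s})|\,ds$. The support of $\bar Z$ stays inside that of $\nu$, so $\SN_r(\bar Z_{\tau-s})\le\SN_r(\nu)$. Lemmas \ref{l:cover} and \ref{l:sum} therefore bound the average of the third term by $C|\mu|\rho_N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{t:main} and \ref{t:rw}]
By (\ref{e:dual}) and Proposition \ref{p:upper}, only the initial condition remains to be treated. Let $V=P_tF$ and $\mu_\theta=(1-\theta)\mu+N^{-1}\Pi_\theta$, where $\Pi_\theta$ is a Poisson process with intensity $\theta N\mu$. Then
\[
  \frac d{d\theta}EV(\mu_\theta)=E\int\Bigl(N\bigl[V(\mu_\theta+\delta_x/N)-V(\mu_\theta)\bigr]-D_xV(\mu_\theta)\Bigr)\mu(dx).
\]
Lemma \ref{l:parts} with $m=0$ gives $|D_x^2V|\le C$. Hence $|EV(Z_0)-V(\mu)|\le C|\mu|/N$. Finally, $E|V(\tilde Z_0)-V(Z_0)|\le|\mu|\sqrt{d/N}$ because $V\in\Lip$.
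\end{proof}

\begin{rmk}\label{r:fdd}
The same rates hold for the joint laws at times $0<t_1<\dots<t_k$, with the sum of the $k$ distances as cost. Indeed, let $F(\mu_1,\dots,\mu_k)$ be bounded and $1$-Lipschitz in each variable. Conditionally on the past, Proposition \ref{p:upper} lets us replace the last transition of the particle system by that of $X$. By Lemma \ref{l:lip}, the resulting function of $\mu_1,\dots,\mu_{k-1}$ is $2$-Lipschitz in each variable, and we can iterate. The lower bounds follow from those for a single time.
\end{rmk}

% ============================================================
\section{PROOF OF THE LOWER BOUNDS}\label{s:lower}
% ============================================================

In this section the initial conditions are those of Theorem \ref{t:main} and $N$ is large. We have $\sum_{B\in\SD_r}(S_v1_B)^2\le1\wedge Cr^dv^{-d/2}$. Inserting this in (\ref{e:var}) gives, for $r\le1$ and $u\in[t/2,t]$,
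\begin{equation}\label{e:square}
  E\sum_{B\in\SD_r}X_u(B)^2\le\frac C{n(r)},\qquad E\sum_{B\in\SD_r}Z_u(B)^2\le\frac C{n(r)}+\frac CN .
\end{equation}

\subsection{The lattice and dimensions $d\ge3$}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:rw}]
Let $f=\dist(\cdot,N^{-1/2}\ZZ^d)$. Then $\tilde Z_t(f)=0$, whereas $EX_t(f)=\mu(S_tf)\ge cN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main} for $d\ge3$]
Take any coupling and let $r=\delta N^{-1/2}$ with $\delta\in(0,1]$. Let $A$ be the union of the cubes of $\SD_r$ at distance less than $r$ from $\supp Z_t$. There are at most $3^dN|Z_t|$ such cubes, so Cauchy--Schwarz and (\ref{e:square}) give $EX_t(A)\le C(Nr^2)^{1/2}=C\delta$. Testing against $r\wedge\dist(\cdot,\supp Z_t)$ yields
\[
  E\|X_t-Z_t\|\ge r\,E\bigl[|X_t|-X_t(A)\bigr]\ge\delta N^{-1/2}(|\mu|-C\delta).
\]
Now choose $\delta$ small.
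\end{proof}

\subsection{Dimensions one and two}

Let $\ell=\delta N^{-1/2}$ with $\delta\in(0,1]$. The constants in the next two lemmas do not depend on $\delta$, although how large $N$ must be does.

\begin{nota}
For $B\in\SD_\ell$ let $B^*$ be the concentric cube of side $5\ell$. Let $\SF_B$ be the set of $1$-Lipschitz functions that vanish off $B^*$ and have Lebesgue integral $0$. Define the seminorms
\[
  \Phi_B(\eta)=\sup_{f\in\SF_B}\eta(f),\qquad\Phi=\sum_{B\in\SD_\ell}\Phi_B .
\]
\end{nota}

The cubes $B^*$ fall into $5^d$ families, each with disjoint interiors. Hence $\Phi\le5^d\|\cdot\|$ for large $N$, and
\begin{equation}\label{e:phi}
  5^d\,\SW(Z_t,X_t)\ge E\Phi(Z_t)-E\Phi(X_t).
\end{equation}

\begin{lem}\label{l:phiX}
For $d\le2$, $E\Phi(X_t)\le C\ell^2n(\ell)^{1/2}$.
\end{lem}

\begin{proof}
For $f\in\SF_B$,
\[
  X_t(f)=\int f\,S_{\ell^2}X_t\,dz+\frac12\int_0^{\ell^2}\!\!\int\nabla f\cdot\nabla S_uX_t\,dz\,du .
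\]
As $\int f=0$ and $|f|\le C\ell$, the Poincar\'e inequality on $B^*$ gives
\begin{equation}\label{e:phiB}
  \Phi_B(X_t)\le C\ell^2\int_{B^*}|\nabla S_{\ell^2}X_t|\,dz+\int_0^{\ell^2}\!\!\int_{B^*}|\nabla S_uX_t|\,dz\,du .
\end{equation}
By (\ref{e:var}), for $u\le1$,
\[
  E\int|\nabla S_uX_t|^2dz=\int|\nabla S_{t+u}\mu|^2dz+2\gamma|\mu|\int_0^t\!\int|\nabla p_{u+v}|^2dz\,dv\le Cu^{-d/2}.
\]
Only cubes with $X_t(B^*)>0$ contribute to $\Phi(X_t)$. By Lemma \ref{l:cover} their expected total volume is at most $C\ell^dn(\ell)$. Sum (\ref{e:phiB}) over these cubes and apply Cauchy--Schwarz to get
\[
  E\Phi(X_t)\le C\bigl(\ell^dn(\ell)\bigr)^{1/2}\Bigl(\ell^{2-d/2}+\int_0^{\ell^2}u^{-d/4}du\Bigr)\le C\ell^2n(\ell)^{1/2}.\qedhere
\]
\end{proof}

Let $g(k)=\sqrt k$ for $d=1$ and $g(k)=\sqrt{k\log(1+k)}$ for $d=2$. If $y_1,\dots,y_k,y_1',\dots,y_k'$ are independent and uniform on a cube of side $\ell$, then
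\begin{equation}\label{e:akt}
  E\sup_f\sum_{i\le k}\bigl(f(y_i)-f(y_i')\bigr)\ge c\,\ell\,g(k),
\end{equation}
where $f$ ranges over the $1$-Lipschitz functions. For $d=1$ take $f(y)=\pm y$. For $d=2$ the supremum is the length of the optimal matching between the two samples, and (\ref{e:akt}) is the lower bound of \cite{AKT}.

\begin{lem}\label{l:phiZ}
For $d\le2$ and $k_0=N/n(\ell)$, $E\Phi(Z_t)\ge c\,\ell\,g(k_0)/k_0$.
\end{lem}

\begin{proof}
A particle in $B\in\SD_\ell$ at time $t-\ell^2$ has no branching event before time $t$ with probability $e^{-\delta^2}\ge e^{-1}$. In that case the law of its final position dominates a fixed multiple of the uniform law on $B$. We can therefore mark the particles alive at time $t-\ell^2$ independently, with a fixed probability $c_0>0$, in such a way that a marked particle does not branch and ends at an independent uniform point of its cube. Let $K_B$ be the number of marked particles in $B$.

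Fix $B$, and obtain $Z_t'$ from $Z_t$ by resampling the final positions $y_i$ of these $K_B$ particles. Then $Z_t'$ has the law of $Z_t$, so
\[
  2E\Phi_B(Z_t)\ge E\Phi_B(Z_t-Z_t')=\frac1NE\,\Phi_B\Bigl(\sum_{i\le K_B}(\delta_{y_i}-\delta_{y_i'})\Bigr).
\]
Every $1$-Lipschitz function agrees on $B$, up to an additive constant, with a function in $C\SF_B$. To see this, subtract its value at the center, cut it off outside the concentric cube of side $3\ell$, and correct the integral by a bump in the rest of $B^*$. By (\ref{e:akt}),
\begin{equation}\label{e:sumg}
  E\Phi(Z_t)\ge\frac{c\ell}N\,E\sum_Bg(K_B).
\end{equation}

Note that $k_0\to\infty$ as $N\to\infty$. By Lemma \ref{l:cover} and (\ref{e:square}),
\[
  E\sum_BK_B=c_0|\mu|N,\qquad E\sum_B1_{\{K_B>0\}}\le\frac{CN}{k_0},\qquad E\sum_BK_B^2\le CNk_0 .
\]
For $\theta\in(0,1)$, the cubes with $K_B\notin[\theta k_0,k_0/\theta]$ thus contribute at most $C\theta N$ to the first sum. Fix $\theta$ so small that the remaining cubes contribute at least $c_0|\mu|N/2$. On those cubes $g(K_B)\ge cK_B\,g(k_0)/k_0$. Inserting this in (\ref{e:sumg}) proves the lemma.
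\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main} for $d\le2$]
By (\ref{e:phi}) and Lemmas \ref{l:phiX} and \ref{l:phiZ},
\[
  5^d\,\SW(Z_t,X_t)\ge\frac{\delta\,n(\ell)^{1/2}}N\Bigl(c\,\frac{g(k_0)}{\sqrt{k_0}}-C\delta\Bigr).
\]
For fixed $\delta$ the factor in front is of order $\rho_N$. If $d=1$, the bracket equals $c-C\delta$, and we choose $\delta$ small. If $d=2$, take $\delta=1$. Then $k_0$ is of order $\log N$, so the bracket is at least $c\sqrt{\log\log N}$ for large $N$.
\end{proof}

\begin{rmk}\label{r:moment}
Let $\xi$ have mean $1$ and variance $2\gamma$, and suppose $P(\xi\ge k)\ge ck^{-\beta}$ for all $k\ge1$ and some $\beta\in(2,3)$. The quantity $\binom\xi2z^2-[(1-z)^\xi-1+\xi z]$ is nonnegative, and it is at least $2$ when $\xi z\ge4$. Hence $\psi(z)\le\gamma z^2-cz^\beta$. Now $Ee^{-|Z_t|}=e^{-|\mu|U_t}$, where $U'=-N^2\psi(U/N)$ and $U_0=N(1-e^{-1/N})$. It follows that
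\[
  1/U_t\le1+\gamma t+C/N-cN^{2-\beta}.
\]
On the other hand $Ee^{-|X_t|}=e^{-|\mu|/(1+\gamma t)}$, and $\nu\mapsto e^{-|\nu|}$ belongs to $\Lip$. So $\SW(Z_t,X_t)\ge cN^{2-\beta}$ for large $N$. For $d=1$, Theorem \ref{t:main} therefore fails if $11/4$ is replaced by any smaller exponent in Hypothesis \ref{h:off}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} {\bf 4} (1984), 259--264.

\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} {\bf 173} (2019), 433--477.

\bibitem{BCG} M. Bramson, J. T. Cox and A. Greven. Ergodicity of critical spatial branching processes in low dimensions. \emph{Ann. Probab.} {\bf 21} (1993), 1946--1957.

\bibitem{CJP} N. Cardona-Tob\'on, A. Jaramillo and S. Palau. Rates on Yaglom's limit for Galton--Watson processes in a varying environment. arXiv:2305.11801.

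\bibitem{DIP} D. A. Dawson, I. Iscoe and E. A. Perkins. Super-Brownian motion: path properties and hitting probabilities. \emph{Probab. Theory Related Fields} {\bf 83} (1989), 135--205.

\bibitem{DP91} D. A. Dawson and E. A. Perkins. Historical processes. \emph{Mem. Amer. Math. Soc.} {\bf 93} (1991), no.~454.

\bibitem{DP06} D. A. Dawson and E. A. Perkins. On the uniqueness problem for catalytic branching networks and other singular diffusions. \emph{Illinois J. Math.} {\bf 50} (2006), 323--383.

\bibitem{DK} P. Donnelly and T. G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} {\bf 27} (1999), 166--205.

\bibitem{FM} J. Fontbona and F. Mu\~noz-Hern\'andez. Quantitative mean-field limit for interacting branching diffusions. arXiv:2101.04099.

\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} {\bf 162} (2015), 707--738.

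\bibitem{GR} H. L. Gan and N. Ross. Stein's method for the Poisson--Dirichlet distribution and the Ewens sampling formula, with applications to Wright--Fisher models. \emph{Ann. Appl. Probab.} {\bf 31} (2021), 625--667.

\bibitem{Kas} M. J. Kasprzak. Diffusion approximations via Stein's method and time changes. arXiv:1701.07633.

\bibitem{Kli} S. Kliem. Degenerate stochastic differential equations for catalytic branching networks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 45} (2009), 943--980. arXiv:0802.0035.

\bibitem{KR} T. G. Kurtz and E. R. Rodrigues. Poisson representations of branching Markov and measure-valued branching processes. \emph{Ann. Probab.} {\bf 39} (2011), 939--984.

\bibitem{LZ} S. P. Lalley and X. Zheng. Occupation statistics of critical branching random walks in two or higher dimensions. \emph{Ann. Probab.} {\bf 39} (2011), 327--368.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

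\bibitem{PR} E. A. Pek\"oz and A. R\"ollin. New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} {\bf 39} (2011), 587--608.

\bibitem{Per} E. A. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. {\bf 1781}. Springer, 2002.

\bibitem{Wat} S. Watanabe. A limit theorem of branching processes and continuous state branching processes. \emph{J. Math. Kyoto Univ.} {\bf 8} (1968), 141--167.

\end{thebibliography}

\end{document}
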